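\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\oM}{{\overline M}}
\newcommand{\tS}{{\tilde S}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Positivity in arbitrary characteristic]
{Positivity in the Grothendieck group of flag varieties in arbitrary
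characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion showed that a subvariety with rational singularities of a complex
flag variety has alternating coefficients in the basis of Schubert
structure sheaves, and asked what happens in characteristic $p>0$.
We prove that the coefficients lying $d$ dimensions below the leading
ones always have the predicted sign if and only if $d\le 1$, or $d=2$
and $p\ge 5$. In this range, normality suffices. The proof rests on an
inequality for fibered surfaces over imperfect fields. We also show
that in every positive characteristic, the sign rule holds for all
normal surfaces and fails for some nonsingular fourfold in projective
space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a flag variety over an algebraically closed field of
characteristic $p\ge 0$ (notation is fixed after this introduction).
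The structure sheaves of the Schubert varieties $X_w$ give a basis of
the Grothendieck group $K(X)$, so that a closed subvariety $Y$
determines integers $c_Y^w$ by
$$
[\cO_Y]=\sum_w c_Y^w\,[\cO_{X_w}].
$$
We call $d=\dim(Y)-\dim(X_w)$ the {\it codegree} of $c_Y^w$. The
coefficients of negative codegree vanish. Over $\mC$, Brion proved that
\begin{equation}\label{rule}
(-1)^d\,c_Y^w\ge 0
\end{equation}
for all $w$, provided that $Y$ has rational singularities (\cite{Br}
Theorem 1). His method was later carried over to equivariant
$K$-theory \cite{AGM} and to Kac-Moody groups \cite{BaK}. It depends
on the Kawamata-Viehweg vanishing theorem, and Brion left open whether
\eqref{rule} holds when $p>0$, even for a nonsingular surface in
projective space.

\smallskip

Some restriction is needed. Building on \cite{HL}, Totaro found
nonsingular varieties $Y$ with a very ample divisor $A$ such that
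$\chi(Y,K_Y+A)<0$, of dimension $5$ for $p=2$ and $2p-1$ for $p\ge 5$
(\cite{To} Theorem 3.1). When embedded by $A$, they violate
\eqref{rule} in codegree $\dim(Y)$. Our main result gives the exact
range of characteristics and codegrees in which \eqref{rule} is true.

\begin{theorem}\label{main}
Let $Y$ be a closed subvariety of a flag variety, and let $c_Y^w$ have
codegree $d\ge 0$. Assume that $Y$ is Cohen-Macaulay in codimension
$d$ and has rational singularities in codimension $d-1$. Then
$(-1)^d c_Y^w\ge 0$ in each of the following cases:
$$
{\rm (a)}\ \ p=0;\qquad\quad {\rm (b)}\ \ d\le 1;\qquad\quad
{\rm (c)}\ \ d=2\text{ and }p\ge 5.
$$
For every other pair $(p,d)$, the inequality fails for some nonsingular
subvariety of a product of projective spaces.
\end{theorem}

The assumption on $Y$ is automatic for $d\le 1$. For $d=2$ it says that
$Y$ is normal in codimension $2$. Case (a) contains Brion's theorem and
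follows quickly from his results, and case (b) is easy. The substance
of the theorem is case (c), together with its sharpness in both $p$ and
$d$.

\smallskip

One may also bound the dimension of $Y$, as in Brion's question, or
restrict to projective spaces.

\begin{theorem}\label{dimension}
Let $p>0$ be arbitrary.

{\rm (i)} The inequality \eqref{rule} holds for all coefficients of a
normal surface in a flag variety. It holds in codegree $2$ for every
normal subvariety of a projective space.

{\rm (ii)} For every $d\ge 4$, there is a nonsingular $d$-fold
$Y$ in a projective space with $(-1)^d\chi(\cO_Y(-1))<0$. Thus
\eqref{rule} fails for the coefficient of the point class.
\end{theorem}

Part (ii) lowers the dimension of Totaro's examples to $4$, for all $p$
(his varieties are in addition Fano). We have not been able to decide
the sign of $\chi(\cO_Y(-1))$ for nonsingular threefolds. So for a
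single projective space, codegree $3$ remains open.

\smallskip

Let us indicate where the difficulty lies. In any characteristic,
$c_Y^w$ is an Euler characteristic $\chi(\cO_Z(-D))$, where $Z$ is the
$d$-dimensional intersection of $Y$ with the generic translate of a
desingularized Schubert variety. If $X$ is a projective space and $Y$ is
nonsingular, then $Z$ is smooth by Bertini's theorem, and the case $d=2$
follows from classical facts on the Picard variety. For other flag
varieties, Kleiman's transversality theorem fails when $p>0$. The
surface $Z$ is then regular over an imperfect field, but it need not be
geometrically reduced. We pass from $Z$ to a smooth surface by adjoining
$p$-th roots of constants one at a time, and we estimate the change of
Euler characteristic at each step. The estimate has the right sign when
$(p-2)/3\ge 1$. In the other direction, we exhibit coefficients of
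codegree $2$ equal to
$$
p^2(p-1)(p-5)/12 .
$$

\smallskip

Section 1 establishes the formula for $c_Y^w$ and treats cases (a), (b)
and Theorem \ref{dimension} (i). The inequality for surfaces over
imperfect fields (Theorem \ref{fibered}) occupies Section 2, and case
(c) is deduced from it in Section 3. The counterexamples are constructed
in Section 4.

\medskip

\noindent
{\bf Notation and conventions.} The ground field $k$ is algebraically
closed. As in \cite{Br}, a {\it variety} over $k$ is reduced and
equidimensional, but may be reducible. A property holds {\it in
codimension $j$} if it holds at all points $y$ with
$\dim\cO_{Y,y}\le j$. In codimension at most $1$, having rational
singularities means being regular; for $p>0$ we need no other case of
this notion.

We write $X=G/P$, with $G$ semisimple and simply connected and $P$ a
reduced parabolic subgroup. The Schubert varieties $X_w$ are indexed by
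the set $W^P$ of minimal coset representatives in the Weyl group. The
boundary $\partial X_w$ is the complement of the open cell. The opposite
Schubert variety $X^w$ has codimension $\dim(X_w)$, and is a translate
of $X_v$ for a unique $v\in W^P$.

For a Cartier divisor $M$ on a projective scheme $V$ over a field, we
put $\chi(V,M)=\chi(\cO_V(M))$. Numerical equivalence is denoted by
$\equiv$.

\section{Preliminaries on generic translates}

Fix $w\in W^P$, and let $X_v$ be the translate of $X^w$ just mentioned.
A reduced word for $v$, of length $\ell$, defines a Bott-Samelson
variety $\tX$ and a morphism $\psi:\tX\to X$, birational onto $X_v$
(see \cite{De}, or \cite{BK} Chapter 2). There is a tower of
$\mP^1$-bundles
$$
\tX=\tX^{(\ell)}\to\tX^{(\ell-1)}\to\cdots\to\tX^{(0)}=\{{\rm point}\},
$$
each with a distinguished section. Let $\tX_j\subset\tX$ be the preimage
of the section in $\tX^{(j)}$. The divisor
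$\partial\tX=\tX_1+\cdots+\tX_\ell$ has simple normal crossings, and its
complement is $\mA^\ell$. The normal bundles are given by Demazure's
relations
\begin{equation}\label{normal}
\cO(\tX_b)\vert_{\tX_b}\cong
\cO\Big(\sum_{j<b}a_{bj}\tX_j\Big)\Big\vert_{\tX_b},
\qquad a_{bj}\ge -3 .
\end{equation}
Here $-a_{bj}$ is the Cartan integer of a pair of roots, whence the
bound.

The class $\xi=\psi_*[\cO_{\tX}(-\partial\tX)]\in K(X)$ satisfies
\begin{equation}\label{dual}
\chi([\cO_{X_u}]\cdot\xi)=\delta_{u,w}\qquad(u\in W^P).
\end{equation}
Over $\mC$, this follows from \cite{Br} Corollary 2, since
$\xi=[\cO_{X_v}(-\partial X_v)]$ by the proof of \cite{Br} Lemma 4.
In any characteristic, $[\cO_{X_u}]$ is the pushforward of the structure
sheaf of a Bott-Samelson variety (\cite{BK} Theorem 3.3.4). These
varieties and $X$ have smooth projective models over $\mZ$, to which
the maps extend. Hence the left side of \eqref{dual} does not depend on
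the characteristic.

Now let $Y\subseteq X$ be a closed subvariety, $d=\dim(Y)-\dim(X_w)$, and
$$
\cZ=Y\times_X(G\times\tX),
$$
where $G\times\tX$ maps to $X$ by $(g,x)\mapsto g\psi(x)$. Let $\kappa$
be a separable closure of the function field $k(G)$, and let
$\eta\in G(\kappa)$ be the generic point. We denote by
$Z\subseteq\tX_\kappa$ the fiber of $\cZ\to G$ at $\eta$, by $D_j$ the
pullback of $\tX_j$ to $Z$, and we put $D=D_1+\cdots+D_\ell$.

\begin{lemma}\label{generic}
The $\kappa$-scheme $Z$ is empty or reduced of pure dimension $d$, and
$D$ is a reduced Cartier divisor with affine complement. We have
$$
c_Y^w=\chi(Z,-D).
$$
If $d=2$ and $Y$ is normal in codimension $2$, then $Z$ is normal, each
$D_j$ is regular, and $Z$ is regular along $D$.
\end{lemma}

\begin{proof}
The map $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, is smooth because
$P$ is smooth. By base change, so are $G\times\tX\to X\times\tX$ and
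$\cZ\to Y\times\tX$. Thus $\cZ$ has pure dimension $\dim(G)+d$, and
$Z\to Y\times\tX$ is flat with geometrically regular fibers. Also,
$Z-D$ is closed in $\mA^\ell_\kappa$. This gives the first assertion.

The composite $\tX_\kappa\to G\times\tX\to X$ is flat. Hence $\cO_Z$ is
the derived pullback of $\cO_{Y_\kappa}$ under $\eta\psi$, and the
projection formula yields
$$
\chi(Z,-D)=\chi([\cO_{Y_\kappa}]\cdot\eta_*\xi).
$$
As $G$ is connected, we may replace $\eta$ by the identity. The right
side is then $c_Y^w$, by \eqref{dual}.

Let $d=2$. The maps $Z\to Y$ and $D_j\to Y$ are flat with regular
fibers. By flatness, their images consist of points of codimension at
most $2$ and at most $1$, respectively. So $Z$ is normal and $D_j$ is
regular. Since $D_j$ is a Cartier divisor, $Z$ is regular along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (a)} and {\rm (b)}]
If $d=0$, then $c_Y^w$ is the length of $Z$. If $d=1$, then $D$ meets
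every irreducible component of the reduced curve $Z$. So $\cO_Z(-D)$ has
no nonzero section, and $c_Y^w\le 0$. This proves (b).

For (a) we may assume $k=\mC$. The duality involution of $K(X)$ gives
$$
\sum_{u}(-1)^{\dim(Y)-\dim(X_u)}c_Y^u\,[\omega_{X_u}]
=\sum_{i\ge 0}(-1)^i\,[Ext_X^{\codim(Y)+i}(\cO_Y,\omega_X)].
$$
For a sheaf with support of dimension at most $\dim(X_w)$, the
coefficient of $[\omega_{X_w}]$ is that of $[X_w]$ in the associated
cycle. It is therefore nonnegative, and it vanishes if the support has
smaller dimension. The terms with $i\ge 1$ are supported where $Y$ is
not Cohen-Macaulay, so they do not contribute.

The term with $i=0$ is $[\omega_Y]$. Let $\varphi:\tY\to Y$ be a
desingularization. The class of the subsheaf
$\varphi_*\omega_{\tY}\subseteq\omega_Y$ is a nonnegative combination of
the $[\omega_{X_u}]$, by the Remark in \cite{Br} Section 3. By
assumption, the quotient has support of dimension at most $\dim(X_w)$.
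This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension} {\rm (i)}]
Let $Y$ be a normal surface, which we may assume connected. By (b), only
the coefficient of the point class is in question. It equals
$\chi(Y,-\partial X)$, because \eqref{dual} holds with
$\xi=[\cO_X(-\partial X)]$ when $X_w$ is a point, for the same reason as
above.

The divisor $\partial X$ is the sum of all Schubert divisors, and is
very ample. A general member $H$ of $\vert\partial X\vert$, restricted
to $Y$, is a nonsingular connected curve missing the singular points.
Let $g(H)$ be its genus. For a desingularization $\tY$ we have
$$
\chi(Y,-H)=\chi(\cO_Y)+g(H)-1\ge\chi(\cO_{\tY})+g(H)-1 .
$$
Let $r$ be the common dimension of the Picard and Albanese varieties of
$\tY$. Then $r\ge h^1(\cO_{\tY})-h^2(\cO_{\tY})$ by \cite{Mu}
Lecture 27, that is, $\chi(\cO_{\tY})\ge 1-r$. On the other hand,
$H^2>0$, so by the Hodge index theorem no nonconstant morphism from
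$\tY$ to a projective variety contracts $H$. Hence the Jacobian of $H$
maps onto the Albanese variety, and $g(H)\ge r$. Thus
$\chi(Y,-H)\ge 0$.

For a normal subvariety of a projective space, the coefficient of
codegree $2$ is that of the point class for a general linear section of
dimension $2$. Such a section is normal, by Seidenberg's theorem.
\end{proof}

\section{An inequality for fibered surfaces}

In this section and the next, $\kappa$ is a separably closed field of
characteristic $p\ge 5$. Curves and surfaces are integral projective
$\kappa$-schemes. They need not be geometrically reduced, and their
fields of global functions may be larger than $\kappa$. Euler
characteristics, degrees and intersection numbers are taken over
$\kappa$ unless stated otherwise.

Resolution of singularities, Castelnuovo's criterion, the factorization
of birational maps, and the Riemann-Roch, Hodge index and cone theorems
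are all available for these surfaces; see \cite{Liu} Chapters 8 and 9,
and \cite{Ta2} Section 2.

By a {\it fibered surface} we mean a regular surface $S$ with a
surjective morphism $f:S\to\mP^1_\kappa$. We write $F=f^*(\infty)$, and
$g:S\to\Gamma$ for the Stein factorization of $f$. Let $\phi$ be the
numerical class of $g^*(x)/\deg(x)$, where $x\in\Gamma$ is any closed
point. For a divisor $M$, the number $M\cdot\phi$ is the degree of $M$
on the generic fiber of $g$, computed over $\kappa(\Gamma)$. We say that
$S$ has {\it genus zero} if $K_S\cdot\phi<0$, and {\it positive genus}
otherwise.

\begin{theorem}\label{fibered}
Every fibered surface $S$ of positive genus satisfies
$\chi(S,-F)\ge 0$.
\end{theorem}

By Riemann-Roch, $\chi(S,-F)=\chi(\cO_S)+\frac12K_S\cdot F$. Both terms
are unchanged when a closed point is blown up. We first record two facts
on minimal models.

\begin{lemma}\label{nef}
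A fibered surface of positive genus is obtained by blowing up closed
points from one on which $K+2F$ is nef. In particular, $K_S+2F$ is the
sum of a nef divisor and an effective divisor.
\end{lemma}

\begin{proof}
Contract the exceptional curves of the first kind in the fibers. Then
$K_S$ is nonnegative on all vertical curves. If $K_S+2F$ is not nef, the
cone theorem provides a curve $C$ spanning an extremal ray, with
$(K_S+2F)\cdot C<0$. This curve is horizontal. Moreover $C^2\le 0$, as
the Picard number is at least $2$. Put $r=h^0(\cO_C)$. Then
$F\cdot C\ge r$ and $K_S\cdot C=-2\chi(\cO_C)-C^2\ge-2r$, a
contradiction.
\end{proof}

\begin{lemma}\label{ruled}
Let $S$ be a fibered surface of genus zero, and
$K_{S/\Gamma}=K_S-g^*K_\Gamma$.

{\rm (i)} We have $K_S\cdot\phi=-2$. If $A$ is a divisor of positive
degree on $\Gamma$, then $\beta=\deg(K_\Gamma+2A)$ is nonnegative, and
$\chi(S,-g^*A)=-\beta/2$.

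{\rm (ii)} If $H$ is a $g$-nef $\mQ$-divisor and $m=H\cdot\phi>0$, then
$$
H\cdot K_{S/\Gamma}+H^2/m\ge 0 .
$$
\end{lemma}

\begin{proof}
The generic fiber of $g$ is a regular conic (\cite{Ko} Lemma 10.6), so
it is smooth as $p\ne 2$. By Tsen's theorem it has a point over a purely
inseparable extension of $\kappa(\Gamma)$. This is a point of odd
degree, so the conic has a rational point and $g$ has a section.

After contracting exceptional curves of the first kind, all fibers are
irreducible. Because of the section they are reduced and have a regular
rational point, so they are projective lines. Thus $S$ is an iterated
blowup of a $\mP^1$-bundle over $\Gamma$. This gives $K_S\cdot\phi=-2$
and $\chi(S,-g^*A)=\chi(\Gamma,-A)=-\beta/2$. Since $\cO_\Gamma(-A)$ has
no nonzero section, $\beta\ge 0$.

On a $\mP^1$-bundle, $K_{S/\Gamma}^2=0$ and
$H\equiv-\frac m2K_{S/\Gamma}+s\phi$ for some $s$. So the expression in
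(ii) vanishes. Now suppose that $S$ is the blowup of $S_0$ at a point
$y$, with exceptional curve $E$. Write $H=H_0-aE$, where $H_0$ is
pulled back from a relatively nef divisor on $S_0$. The expression for
$H$ exceeds that for $H_0$ by $a(1-a/m)\deg(y)$. If $x\in\Gamma$ is the
image of $y$, then
$$
0\le a\deg(y)=H\cdot E\le H\cdot g^*(x)=m\deg(x)\le m\deg(y).
$$
So $0\le a\le m$, and (ii) follows by induction.
\end{proof}

Next we adjoin a $p$-th root of a constant. The formula for the
canonical class below is well known; it goes back to Tate's theorem on
genus change, see \cite{Ta1} and \cite{PW}. We also need the filtration
behind it.

\begin{lemma}\label{root}
Let $V$ be a regular curve or surface, and let $t\in H^0(\cO_V)$ be an
element that is not a $p$-th power. Let $\pi:V'\to V$ be the
normalization of $V$ in $\kappa(V)(t^{1/p})$. There is an effective Weil
divisor $L$ on $V'$ such that
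$$
\pi^*K_V\sim K_{V'}+(p-1)L,
$$
and such that, outside a closed subset of codimension $2$, the sheaf
$\pi^*\pi_*\cO_{V'}$ has a filtration with quotients $\cO_{V'}(jL)$,
$0\le j\le p-1$.
\end{lemma}

\begin{proof}
At a point of codimension $1$, the map $\pi$ gives a finite extension
$R\subset R'$ of discrete valuation rings, purely inseparable of degree
$p$. Then $R'=R[u]$ with $u^p\in R$: take for $u$ a uniformizer if the
extension is ramified, and a lift of a generator of the residue field
extension otherwise. Hence
$R'\otimes_RR'=R'[\varepsilon]/(\varepsilon^p)$, where
$\varepsilon=u\otimes 1-1\otimes u$.

Let $\cI$ be the kernel of the multiplication map
$\pi^*\pi_*\cO_{V'}\to\cO_{V'}$. Outside codimension $2$, it follows
that $\cI/\cI^2=\Omega^1_{V'/V}$ is invertible, that $\cI^j/\cI^{j+1}$
is its $j$-th power for $j<p$, and that $\cI^p=0$. Take for $L$ the
divisor of the nonzero global section $d(t^{1/p})$.

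Finally, $\omega_{R'/R}={\rm Hom}_R(R',R)$. In
$R'\otimes_RR'={\rm Hom}_R(\omega_{R'/R},R')$, the annihilator of $\cI$
consists of the $R'$-linear maps. This annihilator is $\cI^{p-1}$.
So $\omega_{V'/V}^{-1}\cong\cO_{V'}((p-1)L)$ outside codimension $2$.
\end{proof}

Apply this to a fibered surface $S$, and let $\tS\to S'$ be the minimal
desingularization. Then $\tS$ is again a fibered surface. We pull back
divisors from $S$ and $S'$ to $\tS$ without changing their names. For
Weil divisors we use Mumford's pullback, which is orthogonal to the
exceptional curves and preserves effectivity. Put
$$
N=K_S+2F,\qquad c=\frac{2p-1}{3}.
$$
By Lemma \ref{root} and the minimality of $\tS$, there is an effective
$\mQ$-divisor $\Xi$, exceptional over $S'$, such that
\begin{equation}\label{canonical}
N\equiv K_{\tS}+2F+\Xi+(p-1)L .
\end{equation}

\begin{lemma}\label{step}
With intersection numbers computed on $\tS$, we have
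$$
p\,\chi(S,-F)\ge\chi(\tS,-F)+\frac{p-1}{4}\,L\cdot(N-cL).
$$
\end{lemma}

\begin{proof}
The sheaf $\cE=\pi_*\cO_{S'}$ is locally free of rank $p$, since $S'$ is
Cohen-Macaulay. The Leray spectral sequence and Riemann-Roch on $S$ give
$$
\chi(\tS,-F)\le\chi(S',-F)
=p\,\chi(S,-F)+\ch_2(\cE)-\tfrac12\,c_1(\cE)\cdot N .
$$
The filtration of Lemma \ref{root} extends to a filtration of the
pullback of $\cE$ to $\tS$ by saturated subsheaves. Its quotients are
torsion-free of rank $1$, with first Chern classes $jL+E_j$, where the
$E_j$ are exceptional $\mQ$-divisors. Such a sheaf satisfies
$2\ch_2\le c_1^2$. Also $E_j^2\le 0$ and $E_j\cdot L=E_j\cdot N=0$.
As $\tS\to S$ has degree $p$, we obtain
$$
p\,c_1(\cE)\cdot N=\sum_{j=0}^{p-1}j\,L\cdot N,\qquad
2p\,\ch_2(\cE)\le\sum_{j=0}^{p-1}j^2L^2 .
$$
Thus $\frac12c_1(\cE)\cdot N=\frac{p-1}4L\cdot N$ and
$\ch_2(\cE)\le\frac{p-1}4\,cL^2$.
\end{proof}

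\begin{proof}[Proof of Theorem \ref{fibered}]
A desingularization of $(S_{\bar\kappa})_{\rm red}$ is defined over a
finite extension of $\kappa$. So there is a finite, purely inseparable
extension $\kappa'/\kappa$ such that the compositum $\kappa(S)\kappa'$
is the function field of a fibered surface that is smooth over
$\kappa'$. We argue by induction on $[\kappa(S)\kappa':\kappa(S)]$.

If this degree is $1$, we may replace $S$ by the smooth model and work
over an algebraically closed field. There is nothing to prove unless
$\chi(\cO_S)<0$. Since $p\ge 5$, surfaces of Kodaira dimension $0$ or
$1$ have $\chi(\cO_S)\ge 0$ by the Bombieri-Mumford classification (see
\cite{Ba}). Surfaces of general type have $\chi(\cO_S)>0$ for all odd
$p$, by a theorem of Gu \cite{Gu}. So we may assume that $S$ is
birationally ruled over a curve of genus $h\ge 2$. A general fiber
$\Phi$ of $g$ is an integral curve of positive arithmetic genus. It is
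not contained in a fiber of the ruling, so it dominates the base of the
ruling. Hence
$$
K_S\cdot F\ge K_S\cdot\Phi\ge 2h-2=-2\chi(\cO_S),
$$
as required.

Now assume that the degree is larger than $1$. By Lemma \ref{nef}, we
may assume that $N$ is nef. Choose an element of $\kappa'$ that is not
in $\kappa(S)$, but whose $p$-th power $t$ is. Then $t\in H^0(\cO_S)$,
and we form $\tS$ and $L$ as above. Put $\delta=L\cdot(N-cL)$. Since
$L$ is effective,
\begin{equation}\label{first}
\delta\ge-cL^2 .
\end{equation}

\smallskip

{\it First case: $\tS$ has positive genus.} By induction
$\chi(\tS,-F)\ge 0$, so by Lemma \ref{step} it is enough to show
$\delta\ge 0$. In view of \eqref{first} we may assume $L^2>0$. By
\eqref{canonical} and Lemma \ref{nef}, the class $N-(p-1)L$ is the sum
of a nef class and an effective one. Therefore $N\not\equiv 0$ and
$$
N^2\ge(p-1)\,L\cdot N\ge 0 .
$$
The Hodge index theorem gives $L\cdot N>0$ and $L^2N^2\le(L\cdot N)^2$.
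So $(p-1)L^2\le L\cdot N$. Since $c\le p-1$, we get $\delta\ge 0$.

\smallskip

{\it Second case: $\tS$ has genus zero.} Let now $g$, $\Gamma$ and
$\phi$ refer to $\tS$. Write $F=g^*A$, and put
$$
\beta=\deg(K_\Gamma+2A),\qquad R=K_{\tS/\Gamma}+\Xi,\qquad
m=L\cdot\phi .
$$
The exceptional curves of $\tS\to S'$ are vertical. Hence $m$ is an
integer and $R\cdot\phi=-2$. By \eqref{canonical}, the divisor
$$
H=R+(p-1)L\equiv N-\beta\phi
$$
is $g$-nef and orthogonal to $\Xi$. Its degree
$e=H\cdot\phi=(p-1)m-2$ is nonnegative. This forces $m\ge 1$, and then
$e>0$.

Consider $M=R+2H/e$. Since $M\cdot\phi=0$, the Hodge index theorem gives
$M^2\le 0$. On the other hand, Lemma \ref{ruled} (ii) gives
$$
M^2-R^2=\frac4e\,\big(H\cdot K_{\tS/\Gamma}+H^2/e\big)\ge 0 .
$$
Now $R+2L/m=\frac{e}{e+2}M$. It follows that
$(R+2L/m)^2\ge M^2\ge R^2$, that is,
$$
L\cdot R\ge-L^2/m .
$$
Substituting $N\equiv R+\beta\phi+(p-1)L$ in the definition of $\delta$,
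we obtain
\begin{equation}\label{second}
\delta\ge m\beta+c'L^2,\qquad\text{where }c'=\frac{p-2}3-\frac1m .
\end{equation}
As $p\ge 5$, we have $0\le c'\le c/2$. Adding $c'$ times \eqref{first}
to $c$ times \eqref{second} gives $(c+c')\delta\ge cm\beta$. So
$\delta\ge\frac23\beta$. By Lemmas \ref{step} and \ref{ruled} (i), we
conclude that
$$
p\,\chi(S,-F)\ge-\frac\beta2+\frac{p-1}6\,\beta\ge 0 .
$$
\end{proof}

\section{The coefficients of codegree two}

Theorem \ref{fibered} says nothing about fibrations of genus zero. For
these we must use the horizontal part of the boundary. The obstacle is
that over an imperfect field, a regular curve may be covered by one of
smaller genus. The next lemma limits this phenomenon.

\begin{lemma}\label{curves}
Let $C\to\Gamma$ be a finite morphism of regular curves. Let $A$ be a
divisor of degree $n>0$ on $\Gamma$, with pullback $A_C$. Put
$$
\beta=\deg(K_\Gamma+2A),\qquad\gamma=\deg(K_C+2A_C).
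$$
If $\beta<4n$, then $\gamma\ge\beta$.
\end{lemma}

\begin{proof}
Let $e$ be the degree of the morphism, and recall that $\beta\ge 0$. If
the morphism is separable, then $\gamma\ge e\beta$ by the Hurwitz
formula. So we may assume $e\ge p\ge 5$.

Let $\kappa'=H^0(\cO_C)$ and $r=[\kappa':\kappa]$. Over $\kappa'$, let
$h$ be the genus of $C$, and let $\nu=en/r$ be the degree of $A_C$. Then
$\gamma=2r(h-1+\nu)$. Unless $h=0$ and $\nu=1$, this gives
$\gamma\ge r\nu=en>\beta$.

Suppose that $h=0$ and $\nu=1$, so that $\gamma=0$ and $r=en$. The
morphism from $C$ to the normalization of $\Gamma$ in
$\kappa(\Gamma)\kappa'$ has degree dividing $\nu$, so it is an
isomorphism. Thus $C\to\Gamma$ is a composite of morphisms as in Lemma
\ref{root}. The pullback of $K_\Gamma$ is therefore $K_C+(p-1)L$ for
some divisor $L$ on $C$. Taking degrees gives $e\beta=(p-1)\deg(L)$,
where $\deg(L)$ is a multiple of $r=en$. So $\beta$ is a multiple of
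$(p-1)n$. As $0\le\beta<4n$, we get $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (c)}]
Let $Z$ and $D$ be as in Lemma \ref{generic}. Let $S$ be the minimal
desingularization of a connected component of $Z$; it is an isomorphism
near the boundary. We keep the names $D$ and $D_j$ for the pullbacks to
$S$. Desingularizing a normal surface does not increase the Euler
characteristic of a line bundle. So it is enough to show that
$\chi(S,-D)\ge 0$.

The complement of an affine open subset in a complete irreducible
surface is connected (\cite{Ha} Chapter II, Corollary 6.2). Hence $D$ is
connected and reduced, and $H^0(\cO_D)$ is a field. For a divisor $D'$
with $0<D'\le D$, the kernel of $\cO_D\to\cO_{D'}$ then has no nonzero
section. It follows that
\begin{equation}\label{monotone}
\chi(S,-D)\ge\chi(S,-D').
\end{equation}
So we only need to find one such $D'$ with $\chi(S,-D')\ge 0$.

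The dimension of the image of $S$ in $\tX^{(j)}_\kappa$ grows from $0$
to $2$, by steps of at most $1$. Let $a<b$ be the two indices where it
grows. The image in $\tX^{(a)}_\kappa$ is a fiber $\mP^1_{\kappa(x)}$ of
the $a$-th bundle, and we identify its point on the distinguished
section with $\infty$. This makes $S$ a fibered surface, with $F=D_a$.
If it has positive genus, we take $D'=D_a$ and apply Theorem
\ref{fibered}.

Assume that $S$ has genus zero. Its image in $\tX^{(b-1)}_\kappa$ is a
curve, finite over $\mP^1_\kappa$. So the map to $\tX^{(b-1)}_\kappa$
factors through $g:S\to\Gamma$. Each $D_j$ with $j<b$ is thus the
pullback of an effective divisor on $\Gamma$, and
$$
D_1+\cdots+D_{b-1}=g^*A,\qquad n=\deg(A)>0 .
$$
Put $\beta=\deg(K_\Gamma+2A)$. The divisor $H=D_b$ is pulled back from a
section of the $b$-th bundle, so it is $g$-nef. By the choice of $b$, it
has degree $m=H\cdot\phi\ge 1$. By \eqref{normal},
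$$
H^2\ge-3\,H\cdot g^*A=-3mn .
$$
Now Riemann-Roch and Lemma \ref{ruled} give
\begin{align*}
2\chi(S,-g^*A-H)&=-\beta+H\cdot(K_S+H+2g^*A)\\
&=(m-1)\beta+H\cdot K_{S/\Gamma}+H^2\\
&\ge(m-1)(\beta+H^2/m)\ \ge\ (m-1)(\beta-3n).
\end{align*}
If $\beta\ge 3n$, we take $D'=g^*A+H$.

If $\beta<3n$, let $C$ be a horizontal component of $H$. It is regular
by Lemma \ref{generic}, and Lemma \ref{curves} yields
$$
2\chi(S,-g^*A-C)=-\beta+\deg(K_C+2A_C)\ge 0 .
$$
So we take $D'=g^*A+C$.
\end{proof}

\section{Twisting by the Frobenius morphism}

In this section $p>0$ is arbitrary, and $q$ is a power of $p$. For a
variety defined over the prime field, $\Fr$ denotes the $k$-morphism
raising coordinates to the $q$-th power.

We begin with the last assertion of Theorem \ref{main}. The varieties
used are homogeneous spaces with nonreduced stabilizers, as in
\cite{HL}. For $q=p$ they belong to the family considered in \cite{To}.
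What we compute is a single coefficient of small codegree.

Let $\Gr\subset\mP^s$ be the Grassmannian of lines in $\mP^{n+1}$, in
its Pl\"ucker embedding. Put
$$
Y_{n,q}=\{(l,x)\in\Gr\times\mP^{n+1}~\vert~x\in\Fr(l)\}
\subset\mP^s\times\mP^{n+1}.
$$
This is a $\mP^1$-bundle over $\Gr$, so it is nonsingular of dimension
$2n+1$. Let $c(n,q)$ be its coefficient on the Schubert variety
$\{{\rm point}\}\times\mP^{n+1}$. The codegree of this coefficient is
$n$.

\begin{lemma}\label{values}
We have
$$
c(2,q)=\frac{q^2(q-1)(q-5)}{12},\qquad
c(3,q)=\frac{q^3(q-1)(q-3)}{8}.
$$
\end{lemma}

\begin{proof}
Let $\Pi\cong\mP^n$ be the variety of lines through a point $x$. The
projection $Y_{n,q}\to\mP^{n+1}$ is flat, with fiber $Z=\Fr^{-1}(\Pi)$
at $x$. Hence $c(n,q)=\chi(\cO_Z(-1))$.

Now $\Pi$ is the zero scheme of a regular section of the universal
quotient bundle $Q$, and $Z$ is that of a regular section of $\Fr^*Q$.
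By the splitting principle, write $[Q^*]=y_1+\cdots+y_n$ with line
bundle classes $y_i$. Put $\theta(y)=1+y+\cdots+y^{q-1}$. The Koszul
complexes give
$$
[\cO_Z]=\prod_i(1-y_i^q)=[\cO_\Pi]\cdot\prod_i\theta(y_i).
$$
On $\Pi$ we have $[Q^*]=n+1-[\cO(1)]$. So $\prod_i\theta(y_i)$ restricts
to $q^{n+1}/\theta([\cO(1)])$ in $K(\Pi)\otimes\mQ$.

Let $u=1-[\cO(-1)]$. Then $\chi(u^j\cdot[\cO(-1)])=\delta_{j,n}$ on
$\Pi$. Thus $c(n,q)$ is the coefficient of $u^n$ in
$$
\frac{q^{n+1}}{\sum_{j=0}^{q-1}(1-u)^{-j}}
=\frac{q^n}{1+a_1u+a_2u^2+a_3u^3+\cdots},
$$
where
$$
a_1=\frac{q-1}2,\qquad a_2=\frac{q^2-1}6,\qquad
a_3=\frac{(q^2-1)(q+2)}{24}.
$$
So $c(2,q)=q^2(a_1^2-a_2)$ and $c(3,q)=q^3(-a_1^3+2a_1a_2-a_3)$, which
are the stated values.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $p=2$ and $p=3$ we find $c(2,2)=-1$ and $c(2,3)=-3$, so
\eqref{rule} fails in codegree $2$. For any $p$, we have $c(3,q)>0$
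once $q\ge 4$, so \eqref{rule} fails in codegree $3$.

Coefficients multiply under products of subvarieties, and codegrees add.
A nonsingular conic in $\mP^2$ has coefficient $-1$ on the point class.
Hence the product of $Y_{3,q}$ with $d-3$ conics violates \eqref{rule}
in codegree $d$, for every $d\ge 3$.
\end{proof}

We turn to fourfolds. The construction combines two familiar devices:
the Frobenius base change of a family of curves, used by Szpiro
\cite{Sz} to obtain surfaces with large Chern ratio, and Kummer covers
as in Hirzebruch's work \cite{Hi}.

Let $U_0$ be the variety of tuples $a=(a_1,\ldots,a_5)$ of distinct
points of $\mA^1$ with $a_1=0$ and $a_2=1$. Adding the point $\infty$
identifies it with the moduli space $M_{0,6}$. Put
$$
U=\{(a,x)\in U_0\times\mA^1~\vert~x\ne a_i^q\text{ for all }i\}.
$$
The functions $b_{ij}=a_j-a_i$ (for $i<j$) and $z_i=x-a_i^q$ embed $U$
as a closed fourfold in the torus $\mG_m^{15}$.

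\begin{lemma}\label{toric}
There is a nonsingular projective toric variety $V\supset\mG_m^{15}$ in
which the closure $Y_1$ of $U$ is nonsingular and transversal to all
orbits. Moreover,
$$
\int_V\ch_{15}(\cO_{Y_1})=-\frac{q^3}{720}+O(q^2)\qquad(q\to\infty).
$$
\end{lemma}

\begin{proof}
We use tropical compactifications (\cite{Te}; see also \cite{MS}
Section 6.4). Let $V$ be defined by a nonsingular projective refinement
of the Gr\"obner fan of $U$. Then the multiplication map
$\mG_m^{15}\times Y_1\to V$ is flat, and its fibers are isomorphic to
initial degenerations $\ini_\nu(U)$, for weight vectors $\nu$. These
are empty or of pure dimension $4$. For the first assertion it suffices
to show that they are smooth, since the multiplication map is then
smooth.

Suppose that $\ini_\nu(U)$ is nonempty, initial forms being made of the
terms of least weight. Choose $i$ with $\nu(z_i)$ maximal. For $j\ne i$,
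the ideal of $U$ contains $z_j-z_i\pm b^q$, where $b$ is the coordinate
indexed by $\{i,j\}$. The initial form of this trinomial is not a
monomial. It must involve $z_j$, for otherwise it would involve $z_i$
and we would have $\nu(z_i)<\nu(z_j)$. So on $\ini_\nu(U)$, each $z_j$
is a polynomial in $z_i$ and the coordinates $b$. Hence $\ini_\nu(U)$ is
a locally closed subscheme of $\ini_\nu(U_0)\times\mG_m$. The latter is
smooth and irreducible of dimension $4$, because $U_0$ is defined by
linear equations. So $\ini_\nu(U)$ is open in it, and is smooth.

By transversality, the logarithmic differentials of the coordinates give
an exact sequence of vector bundles
$$
0\to\cN^*\to\cO_{Y_1}^{15}\to\cQ\to 0,
$$
where $\cN$ is the normal bundle of $Y_1$ and $\cQ\vert_U=\Omega^1_U$.
By Grothendieck-Riemann-Roch,
$$
\int_V\ch_{15}(\cO_{Y_1})=\int_{Y_1}\td(\cN)^{-1}
=\int_{Y_1}\td(\cQ^*).
$$
The last number may be computed on any completion of $U$ to which the
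quotient $\cO_U^{15}\to\Omega^1_U$ extends as a quotient bundle. Indeed,
two such extensions agree on the closure of $U$ in the product of the
two completions.

Let $\rho:\oM_{0,7}\to\oM_{0,6}$ be the universal stable curve, and let
$\omega$ be its relative dualizing sheaf twisted by the six sections.
The five forms $dx/(x-a_i)$ generate $\omega$. They define a birational
morphism to $\mP^4$, so $c_1(\omega)^4=1$ (see \cite{Ka}). The
logarithmic cotangent bundle $\Omega$ of $\oM_{0,6}$ is generated by
the forms $db_{ij}/b_{ij}$, since cross-ratios provide local coordinates
adapted to the boundary.

Let $Y'$ be the base change of $\rho$ under
$\Fr:\oM_{0,6}\to\oM_{0,6}$, with projections $p_1$ to $\oM_{0,7}$ and
$p_2$ to $\oM_{0,6}$. This is a completion of $U$. Since $d(a_i^q)=0$,
we have $dz_i/z_i=dx/(x-a_i^q)$. So our quotient extends to $Y'$ as
$$
\cO_{Y'}^5\oplus\cO_{Y'}^{10}\to p_1^*\omega\oplus p_2^*\Omega .
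$$
With $\lambda=c_1(p_1^*\omega)$, the number to be computed is therefore
$$
\int_{Y'}\Big(1-\frac\lambda2+\frac{\lambda^2}{12}
-\frac{\lambda^4}{720}\Big)\,p_2^*\td(\Omega^*).
$$
Flat base change gives
$$
p_{2*}(\lambda^j)=\Fr^*\rho_*(c_1(\omega)^j)
=q^{j-1}\rho_*(c_1(\omega)^j).
$$
So this number is a polynomial in $q$ with leading term $-q^3/720$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension} {\rm (ii)}]
Fix $q$ so large that $\tau=\int_V\ch_{15}(\cO_{Y_1})$ is negative, and
fix a very ample divisor $A$ on $V$. For $m$ prime to $p$, let
$\mu_m:V\to V$ be the finite flat morphism extending the $m$-th power
map of the torus. Put $Y_m=\mu_m^{-1}(Y_1)$; it has pure dimension $4$.

The morphism $\mu_m$ restricts to an \'etale map from each orbit $O$ to
itself. So $Y_m\cap O$ is empty or smooth of dimension $4-\codim(O)$.
Since $O$ is locally defined by $\codim(O)$ equations, $Y_m$ is
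nonsingular.

The Chow ring of $V$ is generated by invariant divisors, so $\mu_m^*$
acts in codimension $j$ as multiplication by $m^j$. By Riemann-Roch,
$$
\chi(Y_m,-A)=\int_V\mu_m^*\ch(\cO_{Y_1})\,e^{-A}\td(V)
=\tau\,m^{15}+O(m^{14}).
$$
For large $m$, some connected component $Y$ of $Y_m$ thus satisfies
$\chi(Y,-A)<0$. Embedding $Y$ by $A$ settles the case $d=4$. For $d>4$,
take the product of $Y$ with $d-4$ nonsingular plane conics, in its
Segre embedding.
\end{proof}

\medskip

\noindent
{\sl Remark.} The question left open in the introduction is whether every
nonsingular threefold $Y$ with a very ample divisor $A$ satisfies
$$
24\,\chi(Y,K_Y+A)=(K_Y+2A)\cdot\big(c_2(Y)+2A\cdot(K_Y+A)\big)\ge 0 .
$$
The construction above cannot give a negative answer. In dimension $3$,
the leading term of $\chi(Y_m,K_{Y_m}+A)$ is a positive multiple of
$c_1(\cQ)c_2(\cQ)$, which is nonnegative because $\cQ$ is globally
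generated.

\end{document}
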